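\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{procedure}{Procedure}
\newtheorem{algorithm}{Algorithm}

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\viol}{\operatorname{viol}}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\epsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\hd}[1]{\medskip\noindent\textbf{#1}}

\title{Quantum-inspired semidefinite programming\\ with nearly optimal query complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

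\begin{document}
\maketitle

\begin{abstract}
We consider semidefinite programs (SDPs) with $m$ constraint matrices of dimension $n$, spectral norm at most $1$ and Frobenius norm at most $F$, given by sampling and query access. We give a classical algorithm that solves the feasibility problem to precision $\eps$ with $\tilde O(mF^2/\eps^2+F^4/\eps^4)$ queries and in time $\tilde O(mF^2/\eps^2+F^4/\eps^{2\omega})$, where $\omega$ is an exponent for matrix multiplication. Neither bound depends on $n$. For constraints of rank $r$ the time is $\tilde O(mr/\eps^2+r^2/\eps^{4.75})$. Up to logarithms, the first algorithm for this problem, by Chia, Li, Lin and Wang, takes time $mr^{57}/\eps^{92}$, and the best later one takes time $mr^7/\eps^{28}+r^{11}/\eps^{46}$. We also prove that every randomized algorithm needs $\Omega(mF^2/\eps^2+F^4/\eps^4)$ queries, which determines the query complexity up to logarithmic factors.

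The algorithm computes no matrix exponential and no spectral decomposition. It rests on two tools:
\begin{itemize}
\item Complex step sizes: a version of Oja's iteration whose step size has a random complex phase has small regret against adaptively chosen matrices, and it needs only $\lceil F^2\rceil$ sampled columns of each.
\item Tree sampling: one can sample exactly from a linear combination of $T$ vectors with overhead $O(T\log T)$, where ordinary rejection sampling has overhead $O(T^2)$.
\end{itemize}
\end{abstract}

\section{Introduction}

A semidefinite program asks for the maximum of $\Tr[CX]$ over positive semidefinite $n\times n$ matrices $X$ that obey $m$ constraints $\Tr[A_iX]\le a_i$. Given bounds on the size of the optimal primal and dual solutions, binary search reduces it to the following normalized problem, with the precision divided by the product of those bounds (see \cite{CLLW}).

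\begin{definition}[SDP feasibility]\label{def:feas}
The input consists of Hermitian matrices $A_1,\dots,A_m\in\C^{n\times n}$ with $\|A_i\|\le1$, reals $a_1,\dots,a_m$, and $\eps\in(0,1]$. Put
\[
\cS_\eps=\{X\succeq0:\ \Tr X=1,\ \ \Tr[A_iX]\le a_i+\eps\ \text{ for all }i\in[m]\}.
\]
If $\cS_0\ne\emptyset$, the algorithm must output a member of $\cS_\eps$. If $\cS_\eps=\emptyset$, it must output ``infeasible''. In the remaining case it may do either.
\end{definition}

First-order solvers that read the input entry by entry \cite{AK,GH,CDST,BDGV} take time at least linear in $n$. Following Tang's dequantization of quantum recommendation systems \cite{Tang}, Chia, Li, Lin and Wang \cite{CLLW} showed that the dependence on $n$ becomes polylogarithmic if the constraints have rank at most $r$ and can be sampled. Their running time is $O(mr^{57}\ln^{37}n/\eps^{92})$. Chia, Gily\'en, Li, Lin, Tang and Wang \cite{CGLLTW} weakened the rank assumption to $\|A_i\|_F\le F$ and obtained
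\[
\tilde O\Big(\frac{mF^{14}\ln^{13}n}{\eps^{28}}+\frac{F^{22}\ln^{23}n}{\eps^{46}}\Big).
\]
To our knowledge this is still the best bound in this model; see the recent comparison in \cite[Table 1]{BDGV}. In this paper we find the correct exponents for the number of queries, and come close to them in running time.

\subsection{Main results}

We use the input model of \cite{CLLW,CGLLTW}.

\begin{definition}[Sampling and query access]\label{def:sq}
A \emph{query} to a matrix $A$ is any one of the following operations: read an entry $A(j,k)$; read $\|A\|_F$ or a row norm $\|A(j,\cdot)\|$; draw $j$ with probability $\|A(j,\cdot)\|^2/\|A\|_F^2$; or, given $j$, draw $k$ with probability $|A(j,k)|^2/\|A(j,\cdot)\|^2$.
\end{definition}

We charge unit time for a query. With the data structure of \cite{KP} a query takes polylogarithmic time in $n$, and this is the only way in which $n$ affects our bounds.

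\begin{theorem}[informal; see Theorems~\ref{thm:main} and~\ref{thm:lower}]
Suppose that $\|A_i\|_F\le F$ for all $i$, where $F\geq1$. SDP feasibility can be solved with probability at least $2/3$ using
\[
\tilde O\Big(\frac{mF^2}{\eps^2}+\frac{F^4}{\eps^4}\Big)\ \text{queries}
\qquad\text{and}\qquad
\tilde O\Big(\frac{mF^2}{\eps^2}+\frac{F^4}{\eps^{2\omega}}\Big)\ \text{time}.
\]
The output is a succinct description from which any entry of the solution can be computed, up to one common normalizing factor in $[1-\eps,1+\eps]$. Conversely, for $\eps$ below an absolute constant, every randomized algorithm needs $\Omega(mF^2/\eps^2+F^4/\eps^4)$ queries, even to decide feasibility.
\end{theorem}

A matrix of rank $r$ and spectral norm at most $1$ has Frobenius norm at most $\sqrt r$. In terms of the rank, and omitting logarithms of $m$, $r$ and $1/\eps$, the running times compare as follows.
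\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{ll}
\hline
Chia, Li, Lin and Wang \cite{CLLW} & $mr^{57}\eps^{-92}\ln^{37}n$\\
Chia, Gily\'en, Li, Lin, Tang and Wang \cite{CGLLTW} & $mr^{7}\eps^{-28}\ln^{13}n+r^{11}\eps^{-46}\ln^{23}n$\\
This paper, schoolbook matrix multiplication & $mr\eps^{-2}+r^2\eps^{-6}$\\
This paper, $\omega=2.373$ \cite{AVW} & $mr\eps^{-2}+r^2\eps^{-4.75}$\\
\hline
\end{tabular}
\end{center}
Up to logarithms, our running time in terms of $F$ is optimal whenever $m\ge F^2/\eps^{2\omega-2}$, and for all $m$ when $\eps$ is a small constant. The remaining gap is a factor $\eps^{-(2\omega-4)}$ in the term that does not involve $m$. The same improvement carries over to the shadow tomography problem of \cite{CLLW} (Corollary~\ref{cor:shadow}).

\subsection{Techniques}

As in earlier work, feasibility is treated as a game between a player who proposes matrices and a player who proposes constraints. In \cite{CLLW,CGLLTW} the first player approximates a Gibbs state $e^{-H}/\Tr e^{-H}$ to high precision in every round, which causes the large exponents. We use only unbiased estimates of constant variance. This requires a strategy for the first player that is linear in each new constraint.

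\hd{Complex step sizes.}
The natural candidate is Oja's iteration $u\leftarrow(I-\eta H_t)u$ \cite{Oja}. It can have linear regret when the $H_t$ do not commute \cite{Garber,OjaLinear}. We use $u\leftarrow(I-z\eta H_t)u$, where $z$ is a random point on the right half of the unit circle. The logarithm of $\|\prod_t(I-z\eta H_t)x\|$ is subharmonic in $z$. It is small on the imaginary axis, where the evolution is almost unitary, and its derivative at $0$ measures the total loss of $x$. The maximum principle then forces the product to grow, on average over the half circle, as fast as the best $x$ would dictate.

This use of complex analysis comes from the multivariate Golden--Thompson inequality of Sutter, Berta and Tomamichel \cite{SBT} and its half-disk form by Garg, Lee, Song and Srivastava \cite{GLSS}. Our contribution is to turn it into an online algorithm. We take expectations before applying the maximum principle, so $H_t$ may be replaced by a non-Hermitian estimate for which only second moments are controlled. We also start from $u=0$ and inject noise along the sampled columns, which removes the usual factor $\ln n$.

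\hd{Tree sampling.}
The iterate $u$ is a combination of $T=\tilde O(F^2/\eps^2)$ columns of the input, and the second player needs about $T$ samples from such vectors. Tang's rejection sampler \cite{Tang} makes about $T$ trials per sample, each of cost $T$. We place the columns at the leaves of a random binary tree and reject at every level, so that most trials end after a few steps. The level-by-level scheme is similar in spirit to the gate-by-gate sampling of \cite{BGL}.

\hd{Lower bounds.}
The term $F^4/\eps^4$ comes from detecting a rank-one spike in a Wigner matrix by adaptive entry queries. We bound the information gained by the second-moment matrix of the spike under the posterior. We then show that the posterior is exponentially close to a strongly log-concave measure, even if the algorithm has read some rows completely.

\subsection{Related work}

Our second player follows Clarkson, Hazan and Woodruff \cite{CHW} and Garber and Hazan \cite{GH}: one sampled entry of the current matrix serves all constraints, and the weights are updated by a quadratic polynomial. Playing a fresh random rank-one matrix in each round is an idea of Carmon, Duchi, Sidford and Tian \cite{CDST}. Brand\~ao, Dalzell, Gily\'en and Vasconcelos \cite{BDGV} recently made both players stochastic and solved $s$-sparse SDPs in time $\tilde O(ns/\eps^{4.5}+ms/\eps^2)$. They need neither sampling access nor a Frobenius bound, so the two results are incomparable. Iterating on short combinations of sampled rows or columns has also given fast quantum-inspired algorithms for regression and matrix functions \cite{GST,BT}.

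The case $m=1$ is the approximation of an extreme eigenvalue and its eigenvector, studied in \cite{SW,MWW,MW,BMR}. Swartworth and Woodruff \cite{SW} estimate eigenvalues with $F^4/\eps^4$ queries up to logarithms, and note that \cite{LW} gives a matching bound for non-adaptive algorithms. Our lower bound allows adaptivity. Spiked Wigner matrices were used in \cite{SER} to bound the number of adaptive matrix--vector products. Chakrabarti, Herman, Kim and Ozgul \cite{CHKO} prove lower bounds that are nearly quartic in $F$ for sampling tasks at constant precision; they do not treat scalar outputs such as eigenvalues.

\subsection{Open questions}
\begin{itemize}
\item Can the time be brought down to the query complexity without assuming that matrices can be multiplied in nearly quadratic time?
\item Does exact low rank permit a better dependence on $\eps$? Our hard instances have rank about $F^2/\eps^2$. For rank $r$ they show that the exponents of $m$ and $r$ are optimal, but they do not settle those of $\eps$.
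\end{itemize}

\hd{Organization.}
Section~\ref{sec:prelim} contains preliminaries. Section~\ref{sec:alg} presents the two tools and proves the main theorem, and Section~\ref{sec:lower} proves the lower bound. The longer proofs are in the appendices.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notations}

We write $[n]=\{1,\dots,n\}$, $\|\cdot\|$ for the Euclidean and spectral norms, and $\circ$ for the entrywise product. A \emph{density matrix} is a positive semidefinite matrix of trace one. Sampling and query access to a unit vector $v$ means that we can read $v(j)$ and draw $j$ with probability $|v(j)|^2$. Arithmetic operations and draws from standard scalar distributions take unit time. We fix a constant $\omega\in(2,3]$ such that $k\times k$ matrices can be multiplied in time $O(k^\omega)$. In our bounds, $\tilde O$ hides powers of $\ell:=\ln(2mF/\eps)$. For Hermitian $P$ we put
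\[
\viol(P)=\max_{i\in[m]}\big(\Tr[A_iP]-a_i\big),
\]
and $\OPT$ is the minimum of $\viol$ over density matrices. Thus $\cS_0\neq\emptyset$ exactly when $\OPT\le0$.

\subsection{Facts from probability}

The lower bound uses the following standard results.
\begin{enumerate}
\item[(P1)] A symmetric $n\times n$ matrix with zero diagonal and independent centered entries in $[-2,2]$ above the diagonal has norm $O(\sqrt n)$ with probability at least $1-4e^{-n}$ \cite[Section 4.4]{Ver}. If the entries are uniform signs, the norm is $(2+o(1))\sqrt n$ with probability $1-o(1)$ \cite{FK}.
\item[(P2)] A $k\times l$ matrix of independent standard Gaussians has norm more than $\sqrt k+\sqrt l+t$ with probability at most $e^{-t^2/2}$ \cite{DS}.
\item[(P3)] The unit sphere of $\mathbb R^k$ has a subset of at most $9^k$ points, called a \emph{net}, such that $\|E\|\le2\max_w|w^TEw|$ over the net for every real symmetric $E$ \cite[Chapter 4]{Ver}.
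\item[(P4)] A probability density proportional to $e^{-U}$ on a convex body, with $\nabla^2U\succeq\kappa I$ and $\kappa>0$, has covariance at most $I/\kappa$ \cite{BL}.
\end{enumerate}

\subsection{Multiplicative weights with noisy payoffs}

The next lemma is a variant of the second-order analysis in \cite{CHW}. Let $q(s)=1+s+s^2/2$, which is positive for all real $s$.

\begin{lemma}\label{lem:mw}
Let $w_{0,i}=1$ and $w_{t,i}=w_{t-1,i}\,q(\eta\hat g_{t,i})$ for $i\in[m]$ and $t\in[R]$, and let $y_t=w_{t-1}/\sum_iw_{t-1,i}$. Suppose that $(\cF_t)$ is a filtration, that $\hat g_1,\dots,\hat g_{t-1}$ are $\cF_t$-measurable, and that $\E[\hat g_{t,i}\mid\cF_t]=g_{t,i}$ and $\E[\hat g_{t,i}^2\mid\cF_t]\le6$. Then
\[
\E\max_i\sum_{t=1}^Rg_{t,i}\le\E\sum_{t=1}^R\langle y_t,g_t\rangle+6\eta R+\frac{2\ln m}{\eta}.
\]
\end{lemma}

\begin{proof}
We have $\E[q(\pm\eta\hat g_{t,i})\mid\cF_t]\le1\pm\eta g_{t,i}+3\eta^2$. Applying Jensen's inequality in each round gives
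\[
\E\ln\sum_iw_{R,i}\le\ln m+\eta\,\E\sum_t\langle y_t,g_t\rangle+3\eta^2R.
\]
Since $q(s)q(-s)=1+s^4/4$, we have $1/q(s)\le q(-s)$. Hence $M_i=\exp(\eta\sum_tg_{t,i}-3\eta^2R)/w_{R,i}$ has expectation at most $1$, and $\E\ln\sum_iM_i\le\ln m$. The claim follows from
$\eta\max_i\sum_tg_{t,i}\le3\eta^2R+\ln\sum_iM_i+\ln\sum_iw_{R,i}$.
\end{proof}

\section{The main algorithm}\label{sec:alg}

The algorithm has $R$ rounds and step size $\eta$. It samples $b=\lceil F^2\rceil$ columns in each round, and $T=Rb$ in total.

\subsection{Oja's iteration with complex step sizes}\label{sec:oja}

In round $t$ the matrix player receives some $H_t\in\{A_1,\dots,A_m\}$ and keeps only a length-squared sample of its columns, as in \cite{FKV}.

\begin{procedure}[Column sampling]\label{proc:col}
Draw $j_1,\dots,j_b$ independently, taking $j$ with probability $\|H_t(\cdot,j)\|^2/\|H_t\|_F^2$. Define $V_t\in\C^{n\times b}$, $\Lambda_t\in\C^{b\times n}$ and $G_t$ implicitly by
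\[
V_t(\cdot,k)=\frac{H_t(\cdot,j_k)}{\|H_t(\cdot,j_k)\|},\qquad
\Lambda_t(k,\cdot)=\frac{\|H_t\|_F^2}{b\,\|H_t(\cdot,j_k)\|}\,e_{j_k}^\dag,\qquad
G_t=V_t\Lambda_t .
\]
If $H_t=0$, take $\Lambda_t=0$ and let every column of $V_t$ be $e_1$.
\end{procedure}

Because $H_t$ is Hermitian, this takes $O(b)$ queries and gives sampling and query access to the columns of $V_t$. For a fixed vector $x$, the vector $G_tx$ is a sum of $b$ independent terms, each with mean $H_tx/b$ and second moment at most $\|H_t\|_F^2\|x\|^2/b^2$. The norm of the $k$th term is $|(\Lambda_tx)(k)|$. Therefore, conditionally on $H_t$,
\begin{equation}\label{eq:moments}
\E\,G_tx=H_tx,\qquad \E\|\Lambda_tx\|^2\le\|x\|^2,\qquad \E\|G_tx\|^2\le2\|x\|^2 .
\end{equation}

A \emph{seed} consists of independent random variables $z,\xi_1,\dots,\xi_R$. Here $z=e^{\ii\varphi}$, where $\varphi$ has density $\frac2\pi\cos^2\varphi$ on $[-\frac\pi2,\frac\pi2]$. Each $\xi_t\in\C^b$ has independent centered circular complex Gaussian entries of variance $\eta^2/b$. A seed defines a trajectory by $u_0=0$ and
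\begin{equation}\label{eq:traj}
c_t=\xi_t-z\eta\Lambda_tu_{t-1},\qquad
u_t=u_{t-1}+V_tc_t=(I-z\eta G_t)u_{t-1}+V_t\xi_t .
\end{equation}
We normalize it by
\[
N_t=1+\|u_t\|^2+\sum_{s\le t}\|c_s\|^2 .
\]
The last term costs little in regret, and it protects the sampler of Section~\ref{sec:tree} against cancellation among the columns.

In round $t$ the player uses a \emph{new} independent seed, runs \eqref{eq:traj} on the stored samples of rounds $1,\dots,t-1$, and plays
\[
P_t=u_{t-1}u_{t-1}^\dag/N_{t-1}.
\]
This matrix is positive semidefinite and has trace less than one.

\begin{theorem}\label{thm:regret}
Suppose that each $H_t$ is chosen using the outcomes of earlier rounds and fresh randomness, but not the seeds of rounds $t,\dots,R$. Then for every fixed density matrix $X$,
\[
\E\sum_{t=1}^R\Tr[H_tP_t]\le\E\sum_{t=1}^R\Tr[H_tX]+4\eta R+\frac{1+\ln(1+T)}{\eta}.
\]
\end{theorem}

The proof is in Appendix~\ref{app:regret}. The vectors $u_t=\sum_{s\le t}V_sc_s$ are never written down. We store only their coefficients, at the following cost (see Appendix~\ref{app:coef}).

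\begin{lemma}\label{lem:coef}
Let $R$ be a power of two. The coefficients that define $P_1,\dots,P_R$ can be computed, each by the start of its round, with $O(T^2)$ queries and in time $O(b^2R^\omega)$ in total.
\end{lemma}

\subsection{Tree sampling}\label{sec:tree}

Suppose we have sampling and query access to unit vectors $v_1,\dots,v_T\in\C^n$, and we know $c\in\C^T$. Put
\begin{equation}\label{eq:uDN}
u=\sum_{s=1}^Tc(s)v_s,\qquad D=1+\|c\|^2,\qquad N=D+\|u\|^2 .
\end{equation}
Every $P_t$ has the form $uu^\dag/N$. We know $D$ but not $N$. Within this subsection we pad $c$ with zeros so that $T\ge2$ is a power of two.

\begin{procedure}[Tree sampling]\label{proc:tree}
Assign the indices in $[T]$ to the leaves of a complete binary tree by a uniformly random permutation. For a node $\nu$, let $u_\nu$ be the sum of $c(s)v_s$ over the leaves below $\nu$. Set $M=D+T\|c\|^2$ and $\alpha=0$. Repeat the following trial until it returns.
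\begin{enumerate}
\item Add to $\alpha$ an exponential variable of rate $M$. With probability $D/M$, return $(\bot,\alpha)$.
\item Draw $s$ with probability $|c(s)|^2/\|c\|^2$, and then $j$ with probability $|v_s(j)|^2$. Go to leaf $s$.
\item While the current node $\nu'$ is not the root, let $\nu''$ be its sibling and $\nu$ its parent. Compute $u_{\nu''}(j)$ by entry queries. Move to $\nu$ with probability
\[
\frac{|u_{\nu'}(j)+u_{\nu''}(j)|^2}{2|u_{\nu'}(j)|^2+2|u_{\nu''}(j)|^2},
\]
and otherwise abandon the trial.
\item On reaching the root, return $(j,\alpha)$. The value $u(j)$ is now known.
\end{enumerate}
\end{procedure}

\begin{lemma}\label{lem:tree}
Procedure~\ref{proc:tree} takes expected time $O(T\log T)$. Its two outputs are independent. The first is $j\in[n]$ with probability $|u(j)|^2/N$ and $\bot$ with probability $D/N$. The second is exponentially distributed with rate $N$.
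\end{lemma}

The proof is in Appendix~\ref{app:tree}.

\subsection{Estimating traces}

\begin{lemma}\label{lem:trace}
In the setting of \eqref{eq:uDN}, one can generate in expected time $O(m+T\log T)$ real random variables $\zeta_1,\dots,\zeta_m$ with $\E\zeta_i=u^\dag A_iu/N$ and $\E\zeta_i^2\le2F^2$.
\end{lemma}

\begin{proof}
Run Procedure~\ref{proc:tree} three times. Let $j,k$ be the first outputs of the first two runs, and let $\alpha,\alpha',\alpha''$ be the three second outputs. Put $\hat N=2/(\alpha+\alpha'+\alpha'')$. The variable $N(\alpha+\alpha'+\alpha'')$ has density $s^2e^{-s}/2$, so $\E\hat N=N$ and $\E\hat N^2=2N^2$. Moreover $\hat N$ is independent of $(j,k)$. Set $\zeta_i=0$ if $j$ or $k$ is $\bot$, and otherwise
\[
\zeta_i=\operatorname{Re}\frac{\hat N\,A_i(j,k)}{u(j)\overline{u(k)}} .
\]
The pair $(j,k)$ has probability $|u(j)|^2|u(k)|^2/N^2$. Hence $\E\zeta_i=\frac1N\sum_{j,k}\overline{u(j)}A_i(j,k)u(k)$ and $\E\zeta_i^2\le2\sum_{j,k}|A_i(j,k)|^2$.
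\end{proof}

\subsection{Proof of the main theorem}

\begin{theorem}\label{thm:main}
Let $F\ge1$, and suppose we have sampling and query access to an instance of Definition~\ref{def:feas} with $\|A_i\|_F\le F$ for all $i$. Let $\ell=\ln(2mF/\eps)$. The instance can be solved with probability at least $2/3$ using
\[
O\Big(\frac{mF^2\ell}{\eps^2}+\frac{F^4\ell^3}{\eps^4}\Big)\ \text{queries}
\qquad\text{and}\qquad
O\Big(\frac{mF^2\ell}{\eps^2}+\frac{F^4\ell^3}{\eps^{2\omega}}\Big)\ \text{time}.
\]
The solution has the form $X=Y/\Tr Y$, where $Y\succeq0$ and $|\Tr Y-1|\le\eps$. From the output, any entry of $Y$ can be computed exactly with $O(F^2\ell/\eps^2)$ queries and in time $O(F^2\ell^2/\eps^4)$.
\end{theorem}

The matrix whose entries are computed in \cite{CLLW} likewise has trace only approximately one.

Set $\eta=\eps/500$, and choose a power of two $R=\Theta(\ell/\eps^2)$ large enough that
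\begin{equation}\label{eq:R}
\eta^2R\ge2\ln m+1+\ln(1+Rb)\qquad\text{and}\qquad\eta^2R\ge4\ln(40(m+1)).
\end{equation}
Then $T=O(F^2\ell/\eps^2)$, $T\ge F^2/\eta^2$ and $\log T=O(\ell)$.

\begin{algorithm}[SDP feasibility]\label{alg:main}\leavevmode
\begin{enumerate}
\item If $n<F^2/\eta^2$, compute $\mu_i=\Tr[A_i]/n$ for every $i$, and replace $(A_i,a_i)$ by $\frac12(A_i-\mu_iI,\,a_i-\mu_i)$. Then, whatever the value of $n$, output ``infeasible'' if some $a_i<-1$, and replace every $a_i>1$ by $1$.
\item Set $w_{0,i}=1$ for all $i$. For $t=1,\dots,R$:
\begin{enumerate}
\item Form $P_t$ as in Section~\ref{sec:oja}. Let $u^{(t)},D^{(t)},N^{(t)}$ be its parameters in the sense of \eqref{eq:uDN}.
\item Apply Lemma~\ref{lem:trace} to $P_t$ independently $b$ times, and let $\hat g_{t,i}$ be the average of $\zeta_i-a_i$. Set $w_{t,i}=w_{t-1,i}\,q(\eta\hat g_{t,i})$.
\item Draw $i_t$ with probability proportional to the \emph{old} weight $w_{t-1,i}$. Run Procedure~\ref{proc:col} on $H_t=A_{i_t}$.
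\end{enumerate}
\item Let $\bar P=\frac1R\sum_tP_t$. Compute an estimate $\hat v$ of $\viol(\bar P)$ that has error at most $\eta$ with probability $19/20$. If $\hat v>240\eta$, output ``infeasible''.
\item Otherwise, for each $t$ run Procedure~\ref{proc:tree} once more on $u^{(t)}$, and call its second output $\alpha_t$. Output the sampled indices, coefficients and scalars that describe
\[
Y=\frac1R\sum_{t=1}^R\alpha_t\Big(u^{(t)}u^{(t)\dag}+D^{(t)}\frac In\Big).
\]
\end{enumerate}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\textbf{Correctness:}
The shift in Step 1 preserves both norm bounds and halves $\viol(X)$ for every density matrix $X$. If some $a_i<-1$, then $\cS_0=\emptyset$. A constraint with $a_i\ge1$ holds for all density matrices. So it suffices to solve the modified instance to precision $\eps/2$, and from now on all notation refers to that instance. It satisfies $|a_i|\le1$ and
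\begin{equation}\label{eq:trace}
|\Tr A_i|/n\le\eta ,
\end{equation}
because either $A_i$ is traceless, or $n\ge F^2/\eta^2$ and $|\Tr A_i|\le F\sqrt n$.

Let $g_{t,i}=\Tr[A_iP_t]-a_i$, so $|g_{t,i}|\le2$. Let $\cF_t$ be generated by the earlier rounds and the seed of round $t$. Given $\cF_t$, the variable $\hat g_{t,i}$ has mean $g_{t,i}$ and variance at most $2F^2/b\le2$, so Lemma~\ref{lem:mw} applies. Given the earlier rounds, $i_t$ has law $y_t$ and is independent of the seed of round $t$. Thus Theorem~\ref{thm:regret} applies as well. Taking for $X$ a minimizer of $\viol$, we get
\[
\E\sum_t\langle y_t,g_t\rangle=\E\sum_t\big(\Tr[H_tP_t]-a_{i_t}\big)\le R\cdot\OPT+4\eta R+\frac{1+\ln(1+T)}\eta .
\]
With Lemma~\ref{lem:mw} and \eqref{eq:R}, this gives $\E\viol(\bar P)\le\OPT+11\eta$.

Consider the density matrices $X_t=P_t+(D^{(t)}/N^{(t)})I/n$ and their average $\bar X$. By \eqref{eq:trace}, $|\viol(\bar X)-\viol(\bar P)|\le\eta$. So $\viol(\bar P)-\OPT+\eta$ is nonnegative, and its mean is at most $12\eta$. By Markov's inequality, with probability at least $19/20$,
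\begin{equation}\label{eq:good1}
\viol(\bar P)\le\OPT+239\eta .
\end{equation}

For Step 3, apply Lemma~\ref{lem:trace} to $P_t$ with $t$ uniform in $[R]$. This gives unbiased estimates of all the $\Tr[A_i\bar P]$, with second moments at most $2F^2$. Take the median of $O(\ln(2m))$ means of $O(F^2/\eta^2)$ independent estimates each. This uses $O(T)$ estimates, and with probability at least $19/20$ all $m$ medians have error at most $\eta$. Then
\begin{equation}\label{eq:good2}
|\hat v-\viol(\bar P)|\le\eta .
\end{equation}

In Step 4 we have $Y=\frac1R\sum_t\gamma_tX_t$, where $\gamma_t=\alpha_tN^{(t)}$. Conditionally on Steps 1--3, the $\gamma_t$ are independent exponential variables of mean one. They satisfy $\E e^{\lambda(\gamma_t-1)}=e^{-\lambda}/(1-\lambda)\le e^{\lambda^2}$ for $|\lambda|\le1/2$. For Hermitian $A$ with $\|A\|\le1$, the Chernoff bound with $\lambda=\eta/2$ shows that $|\Tr[A(Y-\bar X)]|>\eta$ with probability at most $2e^{-\eta^2R/4}$. By \eqref{eq:R}, with probability at least $19/20$,
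\begin{equation}\label{eq:good3}
|\Tr Y-1|\le\eta\qquad\text{and}\qquad|\Tr[A_i(Y-\bar X)]|\le\eta\quad\text{for all }i .
\end{equation}

Assume that none of \eqref{eq:good1}--\eqref{eq:good3} fails. If $\cS_0\ne\emptyset$, then $\OPT\le0$, so $\hat v\le240\eta$ and the algorithm reaches Step 4. Whenever it reaches Step 4, the density matrix $X=Y/\Tr Y$ satisfies $|\Tr[A_i(X-Y)]|\le|1-\Tr Y|\le\eta$. Therefore
\[
\viol(X)\le\viol(\bar X)+2\eta\le\hat v+4\eta\le244\eta\le\eps/2 .
\]
In particular, if no such $X$ exists, the output is ``infeasible''.

\hd{Time complexity:}
When the shift in Step 1 is performed, $n\le T$, so reading the diagonals costs $O(mT)$. An entry of a shifted matrix then costs one query. The other operations of Definition~\ref{def:sq} are needed only for the $R$ chosen matrices and the $T$ chosen rows. Row $j$ of $A_i-\mu_iI$ has squared norm $\|A_i(j,\cdot)\|^2-2\mu_iA_i(j,j)+\mu_i^2$. So each required distribution can be tabulated for constant-time sampling at cost $O(n)$, which is $O(T^2)$ in total.

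The coefficients cost $O(T^2)$ queries and $O(b^2R^\omega)$ time by Lemma~\ref{lem:coef}. The remaining work is dominated by $O(T)$ applications of Lemma~\ref{lem:trace} or Procedure~\ref{proc:tree}, of expected total cost $O(mT+T^2\log T)$. We abort if this cost exceeds $20$ times the bound on its expectation. The success probability is then at least $4/5$, and substituting $b$, $R$ and $T$ gives the stated bounds.

Finally, to compute $Y(j,k)$ we read coordinates $j$ and $k$ of the $T$ sampled columns, and evaluate all the $u^{(t)}(j)$ and $u^{(t)}(k)$ in time $O(RT)$.
\end{proof}

\hd{Application to shadow tomography.}
We use the classical formulation of \cite{CLLW}, in which the expectation values are part of the input.

\begin{corollary}\label{cor:shadow}
Suppose we have sampling and query access to matrices $0\preceq E_1,\dots,E_m\preceq I$ of rank at most $r$, and are given $p_i=\Tr[E_i\rho]$ for an unknown density matrix $\rho$. In time $\tilde O(mr/\eps^2+r^2/\eps^{2\omega})$ one can find, with probability at least $2/3$, a description as in Theorem~\ref{thm:main} of a density matrix $\sigma$ with $|\Tr[E_i\sigma]-p_i|\le\eps$ for all $i$.
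\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:main} with $F=\sqrt r$ to the $2m$ constraints $\pm(E_i,p_i)$. Here $\rho\in\cS_0$.
\end{proof}

\section{The lower bound}\label{sec:lower}

\begin{theorem}\label{thm:lower}
There is a constant $\eps_0>0$ with the following property. Let $m\ge1$, $F\ge1$ and $\eps\le\eps_0$. Suppose that a randomized algorithm distinguishes $\cS_0\ne\emptyset$ from $\cS_\eps=\emptyset$ with probability at least $2/3$ on every instance with $\|A_i\|\le1$ and $\|A_i\|_F\le F$. Then it makes $\Omega(mF^2/\eps^2+F^4/\eps^4)$ queries in the worst case, already in dimension $n=O(F^2/\eps^2+\ln m)$.
\end{theorem}

Taking $\eps=\eps_0$ and $F^2$ a small multiple of $r$ shows that constraints of rank $r$ require $\Omega(mr+r^2)$ queries, provided $r$ is at least a large constant times $\ln(2m)$.

A \emph{sign matrix} is a symmetric matrix with zero diagonal and all other entries $\pm1$. Every unknown constraint below is $F/n$ times a sign matrix. Its Frobenius norm is at most $F$, and its norms and sampling distributions in Definition~\ref{def:sq} do not depend on the signs. Hence only entry queries give information.

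The main ingredient concerns a Gaussian model. Fix a constant $B\geq1$ such that the standard Gaussian conditioned on $[-B,B]$, which we call $\pi_B$, has variance $\sigma^2\ge0.999$. Let $\beta=5/\sqrt n$. For a pair $e=\{j,k\}$ with $j\ne k$, write $x_e=x_jx_k$. Let the $Z_e$ be independent standard Gaussians. Under $\PP_0$ put $G_e=Z_e$. Under $\PP_1$ draw $x\sim\pi_B^{\otimes n}$ and put $G_e=Z_e+\beta x_e$. We view $G$ and $Z$ as symmetric matrices with zero diagonal.

\begin{lemma}\label{lem:spike}
There are constants $c,K>0$ such that, for all large $n$, the transcript of any adaptive algorithm that reads at most $cn^2$ entries of $G$ satisfies $\KL(\PP_1\|\PP_0)\le K$.
\end{lemma}

The proof is in Appendix~\ref{app:spike}.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We prove the two terms separately. On inputs that violate the promise, we stop the algorithm when its query budget is spent.

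\hd{The term $F^4/\eps^4$:}
Let $n=\lfloor F^2/(4\eps^2)\rfloor$, which is large if $\eps_0$ is small. Let $S$ be the sign matrix with $S_e=\operatorname{sign}G_e$. Use $m$ copies of the constraint
\[
A=-\frac FnS,\qquad a=-\frac{3.5F}{\sqrt n}.
\]
The following statements hold with probability $1-o(1)$. Under $\PP_0$, (P1) gives $\|S\|\le2.5\sqrt n$. Then $\OPT\ge F/\sqrt n>\eps$, so $\cS_\eps=\emptyset$. Under $\PP_1$, given $x$, the $S_e$ are independent with means $\sqrt{2/\pi}\,\beta x_e+O(n^{-3/2})$, and $x^TSx$ has variance $O(n^2)$. Since $\|x\|^2=(\sigma^2+o(1))n$,
\[
\frac{x^TSx}{\|x\|^2}=\big(5\sigma^2\sqrt{2/\pi}+o(1)\big)\sqrt n\ge3.5\sqrt n ,
\]
so $\cS_0\ne\emptyset$. Also $\|S\|\le\|\E[S\mid x]\|_F+\|S-\E[S\mid x]\|=O(\sqrt n)$ by (P1). In both cases $\|A\|=O(\eps)\le1$.

By taking the majority of $O(\ln(1/\gamma))$ runs, we distinguish $\PP_0$ from $\PP_1$ with both errors at most $\gamma$, for any fixed small $\gamma$ and all large $n$. The divergence of the transcripts is then at least $(1-\gamma)\ln(1/\gamma)-\ln2$, which exceeds $K$ for a small constant $\gamma$. By Lemma~\ref{lem:spike}, these runs together read more than $cn^2$ entries. So a single run makes $\Omega(n^2)=\Omega(F^4/\eps^4)$ queries.

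\hd{The term $mF^2/\eps^2$:}
The first part covers $m=1$, so let $m\ge2$. Let $n=\lceil C(F^2/\eps^2+\ln m)\rceil$ for a large constant $C$, and let $v=(1,\dots,1)^T/\sqrt n$. Put $A_m=-vv^T$ and $a_m=-1$. For $i<m$ put $A_i=(F/n)S_i$ and $a_i=\eps$, where $S_i$ is a sign matrix. Under the distribution $\mathbb Q_0$ all signs are independent and uniform. The distribution $\mathbb Q_i$ differs only in that the signs of $S_i$ have mean $\theta=4\eps/F\le1/2$. In that case $\E A_i=4\eps(vv^T-I/n)$.

Under each distribution, (P1) shows that $\|A_k-\E A_k\|\le\eps$ for all $k$ with probability at least $0.99$. Assume this. Then $\|A_k\|\le5\eps\le1$ for $k<m$. Under $\mathbb Q_0$ we have $vv^T\in\cS_0$. Under $\mathbb Q_i$, any $X\in\cS_\eps$ would satisfy $v^TXv\ge1-\eps$, and hence
\[
\Tr[A_iX]\ge4\eps(1-\eps-1/n)-\eps>2\eps=a_i+\eps .
\]
So $\cS_\eps=\emptyset$.

The transcripts under $\mathbb Q_0$ and $\mathbb Q_i$ therefore have total variation distance at least $0.3$. Let $q_i$ be the number of signs of $S_i$ that are read. Pinsker's inequality and the chain rule give
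\[
0.18\le\KL(\mathbb Q_0\|\mathbb Q_i)=-\tfrac12\ln(1-\theta^2)\,\E_{\mathbb Q_0}q_i\le\theta^2\,\E_{\mathbb Q_0}q_i .
\]
Summing over $i<m$ gives $\Omega(mF^2/\eps^2)$ queries.
\end{proof}

\appendix

\section{Proof of Theorem~\ref{thm:regret}}\label{app:regret}

We begin with the half-disk inequality; compare \cite{SBT,GLSS}.

\begin{lemma}\label{lem:halfdisk}
Let $f$ be subharmonic on $\C$ and smooth near $0$, with $f(0)=0$. Suppose that $f(\ii s)\le0$ for $s\in[-1,1]$, and that $f(e^{\ii\varphi})\le g(\varphi)$ for $|\varphi|\le\pi/2$, where $g$ is continuous. Then the derivative of $f$ at $0$ along the real axis satisfies
\[
f'(0)\le\frac2\pi\int_{-\pi/2}^{\pi/2}g(\varphi)\cos\varphi\,d\varphi .
\]
\end{lemma}

\begin{proof}
Extend $g$ to the left half of the circle by $g(\pi-\varphi)=-g(\varphi)$, and let $h$ be its Poisson integral. Then $h$ is bounded and harmonic in the unit disk, vanishes on the imaginary diameter, and has boundary values $g$ on the open right arc. On the right half-disk, $f-h$ is subharmonic and bounded above, and its upper limit is at most $0$ at every boundary point except possibly $\pm\ii$. The maximum principle allows finitely many exceptional boundary points for such functions \cite[Theorem 3.6.9]{Ran}, so $f\le h$ on the half-disk. As $f(0)=h(0)=0$, it follows that $f'(0)\le h'(0)$. The Poisson kernel at a real point $s$ is $\frac1{2\pi}(1+2s\cos\varphi+O(s^2))$. Hence $h'(0)=\frac1\pi\int_{-\pi/2}^{3\pi/2}g(\varphi)\cos\varphi\,d\varphi$, and the two arcs contribute equally.
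\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:regret}]
By linearity we may take $X=xx^\dag$ for a fixed unit vector $x$. Draw auxiliary variables $\xi_1,\dots,\xi_R$, distributed as in a seed and independent of the whole game. For fixed $\varphi$, let $u_t$ and $N_t$ be given by \eqref{eq:traj} with these variables and $z=e^{\ii\varphi}$. Put
\[
L_t(\varphi)=\E\,\frac{u_{t-1}^\dag H_tu_{t-1}}{N_{t-1}},\qquad\Phi(\varphi)=\E\ln N_R .
\]
The seed of round $t$ is independent of $H_t$ and of the earlier column samples, so
\begin{equation}\label{eq:ghost}
\E\Tr[H_tP_t]=\frac2\pi\int_{-\pi/2}^{\pi/2}L_t(\varphi)\cos^2\varphi\,d\varphi .
\end{equation}
The sequence $(H_t,V_t,\Lambda_t)_{t\le R}$ takes finitely many values. In particular, $\Phi$ is finite and continuous, by dominated convergence.

\hd{Step 1: an upper bound on $\Phi$.}
Condition on the game up to the choice of $H_t$, and on $\xi_1,\dots,\xi_{t-1}$. Write $u=u_{t-1}$. The vector $\xi_t$ is centered and independent of the column samples, and $\E\|\xi_t\|^2=\E\|V_t\xi_t\|^2=\eta^2$. Since $u^\dag H_tu$ is real, \eqref{eq:moments} gives
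\begin{align*}
\E\|u_t\|^2&\le\|u\|^2-2\eta\cos\varphi\;u^\dag H_tu+2\eta^2\|u\|^2+\eta^2,\\
\E\|c_t\|^2&\le\eta^2\|u\|^2+\eta^2 .
\end{align*}
So the conditional mean of $N_t/N_{t-1}$ is at most $1-2\eta\cos\varphi\;u^\dag H_tu/N_{t-1}+3\eta^2$. Using $\ln s\le s-1$ and $N_0=1$, and summing over $t$, we obtain
\begin{equation}\label{eq:upper}
\Phi(\varphi)\le-2\eta\cos\varphi\sum_tL_t(\varphi)+3\eta^2R .
\end{equation}

\hd{Step 2: a subharmonic function.}
For $z\in\C$ let $W_t(z)=(I-z\eta G_R)\cdots(I-z\eta G_{t+1})$, with $W_R(z)=I$, and put
\[
f(z)=\E\ln\|W_0(z)x\|^2 .
\]
The logarithm of the norm of a vector-valued polynomial is subharmonic, and the expectation is a finite average. So $f$ is subharmonic. It is smooth near $0$, and $f(0)=0$. From $W_0(z)x=x-z\eta\sum_tG_tx+O(|z|^2)$ and \eqref{eq:moments},
\begin{equation}\label{eq:deriv}
f'(0)=-2\eta\,\E\sum_tx^\dag H_tx .
\end{equation}
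Let $s$ be real, and let $w$ be determined before the columns of round $t$ are drawn. Since $w^\dag H_tw$ is real, the conditional mean of $\|(I-\ii s\eta G_t)w\|^2$ has no term of first order in $s$, and it is at most $(1+2s^2\eta^2)\|w\|^2$. Iterating this and applying Jensen's inequality gives
\begin{equation}\label{eq:imag}
f(\ii s)\le2s^2\eta^2R .
\end{equation}

\hd{Step 3: comparing $f$ with $\Phi$ on the arc.}
Let $z=e^{\ii\varphi}$, and let $K=[\,W_1(z)V_1\ \cdots\ W_R(z)V_R\,]\in\C^{n\times T}$. Let $\xi\in\C^T$ be the concatenation of the $\xi_t$, and let $d\in\C^T$ be the concatenation of the $\Lambda_tx$. Unrolling \eqref{eq:traj}, and summing the identities $W_{t-1}-W_t=-z\eta W_tV_t\Lambda_t$, we get
\[
u_R=K\xi,\qquad W_0(z)x=x-z\eta Kd .
\]
Put $\rho=\eta^2\|K\|^2/b$. By the Cauchy--Schwarz inequality,
\[
\|W_0(z)x\|^2\le(1+\eta\|K\|\|d\|)^2\le(1+\rho)(1+b\|d\|^2).
\]
By \eqref{eq:moments}, $\E\,b\|d\|^2\le bR=T$. Hence $f(z)\le\E\ln(1+\rho)+\ln(1+T)$.

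The vector $\xi$ is independent of $K$. Its component along a top right singular vector of $K$ shows that $\|K\xi\|^2\ge\rho\gamma$, where, given $K$, the variable $\gamma$ is exponential with mean one. So $N_R\ge1+\rho\gamma\ge(1+\rho)\min(1,\gamma)$. Also $\E\ln\min(1,\gamma)\ge\int_0^1\ln s\,ds=-1$. Therefore
\begin{equation}\label{eq:arc}
f(e^{\ii\varphi})\le\Phi(\varphi)+1+\ln(1+T).
\end{equation}

\hd{Step 4: conclusion.}
Apply Lemma~\ref{lem:halfdisk} to $f(z)+2\eta^2R\operatorname{Re}(z^2)$. The added term is harmonic and does not change the value or the derivative at $0$. By \eqref{eq:imag}, the sum is nonpositive on the imaginary axis. By \eqref{eq:arc}, we may take $g=\Phi+1+\ln(1+T)+2\eta^2R$. Substituting \eqref{eq:deriv}, \eqref{eq:upper} and \eqref{eq:ghost} gives
\[
-2\eta\,\E\sum_tx^\dag H_tx\le-2\eta\,\E\sum_t\Tr[H_tP_t]+\frac4\pi\big(5\eta^2R+1+\ln(1+T)\big).
\]
Divide by $2\eta$, and use $10/\pi<4$ and $2/\pi<1$.
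\end{proof}

\section{Proof of Lemma~\ref{lem:coef}}\label{app:coef}

For $s<t$ let $\Gamma_{ts}=\Lambda_tV_s\in\C^{b\times b}$. Each row of $\Lambda_t$ has at most one nonzero entry, so each entry of $\Gamma_{ts}$ costs $O(1)$ queries. We compute these blocks at the end of round $t$, using $O(T^2)$ queries overall. No other queries are needed.

Draw all seeds at the start. This does not change the law of the game, since seed $p$ influences nothing before round $p$. Round $p$ needs the vectors
\[
c_t^{(p)}=\xi_t^{(p)}-z^{(p)}\eta\sum_{s<t}\Gamma_{ts}c_s^{(p)}\qquad(t<p).
\]
Consider the dyadic intervals of $[R]$. For each pair $t<p$ there is exactly one pair of sibling intervals $I,I'$ with $t\in I$ and $p\in I'$. At the end of the last round in $I$, we compute $c^{(p)}_t$ for all $t\in I$ and $p\in I'$. At that time the blocks $\Gamma_{ts}$ are known. So are the $c_s^{(p)}$ with $s<\min I$, because the pair $(s,p)$ belongs to a longer left interval that has already ended.

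Splitting into square blocks multiplies a $k_1\times k_2$ matrix by a $k_2\times k_3$ matrix in time $O(k_1k_2k_3\min(k_1,k_2,k_3)^{\omega-3})$. Let $h=|I|$. The terms with $s<\min I$ form one product with dimensions at most $hb$, $T$ and $h$, which costs $O(bTh^{\omega-1})$. For the terms with $s\in I$ we recurse: solve the first half of $I$, add its contribution to the sums for the second half, and solve the second half. At the level where the halves have length $l$, there are $h/(2l)$ products with dimensions $lb$, $lb$ and $h$. All these dimensions are at least $l$, so the level costs $O(b^2h^2l^{\omega-2})$. Since $\omega>2$, the sum over levels is $O(b^2h^\omega)=O(bTh^{\omega-1})$.

There are $R/(2h)$ sibling pairs of length $h$. The total time is therefore $\sum_hO(T^2h^{\omega-2})=O(b^2R^\omega)$, where $h$ runs over the powers of two below $R$. \qed

\section{Proof of Lemma~\ref{lem:tree}}\label{app:tree}

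Fix the permutation. We claim that a trial reaches a node $\nu$ of height $h$, carrying the index $j$, with probability
\begin{equation}\label{eq:alive}
\frac TM\,2^{-h}\,|u_\nu(j)|^2 .
\end{equation}
For a leaf $s$, the probability is $\frac{T\|c\|^2}M\cdot\frac{|c(s)|^2}{\|c\|^2}\,|v_s(j)|^2$, as claimed. If $\nu$ has children $\nu'$ and $\nu''$, then by induction one of them is reached with probability $\frac TM2^{-h}\big(2|u_{\nu'}(j)|^2+2|u_{\nu''}(j)|^2\big)$. The probability of moving up is the same from both children, and multiplying by it gives \eqref{eq:alive}.

At the root $2^h=T$. So a trial returns $j$ with probability $|u(j)|^2/M$ and $\bot$ with probability $D/M$, whatever the permutation. The number of trials is thus geometric with success probability $N/M$. It is independent of the first output, which has the stated law. A sum of that many independent exponential variables of rate $M$ is exponential of rate $N$.

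It remains to bound the time. Drawing the permutation and preparing to sample from $|c(s)|^2$ takes time $O(T)$. An attempt to move up from height $h$ costs $O(2^h)$. By \eqref{eq:alive}, the expected cost of one trial, given the permutation, is
\[
O\Big(\log T+\frac TM\sum_{h<\log_2T}\ \sum_{\nu\text{ of height }h}\|u_\nu\|^2\Big).
\]
By Wald's identity, the expected total is this cost times $M/N$, and $M/N\le T+1$.

Now average over the permutation. Two distinct indices lie below the same node of height $h$ with probability $p_h=(2^h-1)/(T-1)$. Expanding the squares, and using that the $v_s$ are unit vectors,
\[
\E\sum_{\nu\text{ of height }h}\|u_\nu\|^2=(1-p_h)\|c\|^2+p_h\|u\|^2\le N .
\]
So each height contributes $O(T)$, and the total is $O(T\log T)$. \qed

\section{Proof of Lemma~\ref{lem:spike}}\label{app:spike}

By conditioning on its coins, we may assume that the algorithm is deterministic. We may also assume that it reads exactly $\lfloor cn^2\rfloor$ distinct pairs $e_1,e_2,\dots$. Let $c=\delta^2/2$ for a small constant $\delta$. We write $o_\delta(1)$ for a quantity that is bounded in absolute value, uniformly in large $n$, by a function of $\delta$ that tends to $0$ with $\delta$. The constants in $e^{-\Omega(n)}$ may depend on $\delta$.

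Let $\cH$ be the set of indices that belong to more than $\delta n$ of the pairs read, and let $\cL=[n]\setminus\cH$. Then $|\cH|\le\delta n$. When the algorithm has finished, reveal in addition all pairs that meet $\cH$. Let $Q$ denote both the set of revealed pairs and its adjacency matrix. The block $Q_{\cL\cL}$ has row sums at most $\delta n$, and $Q$ has at most $2\delta n^2$ nonzero entries outside this block. Hence
\begin{equation}\label{eq:Q}
\|Q\|\le\delta n+\sqrt{2\delta}\,n=o_\delta(1)\,n,\qquad|Q|\le2\delta n^2 .
\end{equation}
All probabilities below are under $\PP_1$. Let $\mu$ be the posterior law of $x$ given everything revealed, and let $\Sigma=\E_{w\sim\mu}[ww^T]$.

\hd{Step 1: reduction to the posterior.}
Let $\cF_{t-1}$ be generated by the first $t-1$ answers. Given $\cF_{t-1}$, the next answer is a mixture of unit-variance Gaussians with mean $s=\beta x_{e_t}$, and $|s|\le\beta B^2\le1$. Let $s'$ be a conditionally independent copy of $s$. The divergence of this mixture from a standard Gaussian is at most its $\chi^2$-divergence, which is
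\[
\E[e^{ss'}\mid\cF_{t-1}]-1\le\beta^2\,\E[x_{e_t}\mid\cF_{t-1}]^2+\beta^4B^8 .
\]
Since $e_t$ is $\cF_{t-1}$-measurable, $\E[x_{e_t}\mid\cF_{t-1}]=\E[\Sigma_{e_t}\mid\cF_{t-1}]$. The pairs $e_t$ are distinct. So the chain rule and Jensen's inequality give
\[
\KL(\PP_1\|\PP_0)\le\beta^2\,\E\|\Sigma\|_F^2+n^2\beta^4B^8\le25\,\E\|\Sigma\|^2+625B^8 .
\]
We always have $\|\Sigma\|\le B^2n$. It therefore suffices to prove that $\|\Sigma\|=O(1)$ with probability $1-e^{-\Omega(n)}$.

\hd{Step 2: the revealed matrix.}
Let $J=\beta\,G\circ Q$. We claim that, with probability $1-e^{-\Omega(n)}$,
\begin{equation}\label{eq:J}
\|J_{\cH\cH}\|=o_\delta(1),\qquad\|J_{\cL\cL}\|=o_\delta(1),\qquad\|J_{\cH\cL}\|\le5+o_\delta(1).
\end{equation}
The spike contributes $\beta^2\operatorname{diag}(x)\,Q\operatorname{diag}(x)$ to $J$, and this has norm $o_\delta(1)$ by \eqref{eq:Q}. It remains to treat $\beta E$, where $E=Z\circ Q$. There are $e^{o_\delta(1)n}$ possible sets $\cH$. By (P2) and a union bound, $\|E_{\cH\cL}\|=\|Z_{\cH\cL}\|\le(1+o_\delta(1))\sqrt n$.

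For the diagonal blocks, fix real vectors $w,w'$, and write $w^TEw'=\sum_{e\in Q}\theta_eZ_e$ with $\theta_{\{j,k\}}=w_jw'_k+w_kw'_j$. Given $x$ and the past, each newly revealed $Z_e$ is a standard Gaussian. So $\exp(\lambda\sum\theta_eZ_e-\frac{\lambda^2}2\sum\theta_e^2)$, with sums over the pairs revealed so far, is a martingale. Since $\sum_{e\in Q}\theta_e^2\le2\sum_{j,k}Q_{jk}w_j^2{w'_k}^2$, we get for all $t,v>0$
\begin{equation}\label{eq:mart}
\Pr\Big[\,|w^TEw'|\ge t\ \text{ and }\ \sum_{j,k}Q_{jk}w_j^2{w'_k}^2\le v\Big]\le2e^{-t^2/(4v)} .
\end{equation}
For every $I\subseteq[n]$ fix a net, as in (P3), of unit vectors supported on $I$.

First consider the sets with $|I|\le\sqrt\delta\,n$. Their nets have $e^{o_\delta(1)n}$ points in total. By \eqref{eq:mart} with $w'=w$ and $v=1$, with probability $1-e^{-\Omega(n)}$,
\begin{equation}\label{eq:sparse}
\|E_{II}\|=o_\delta(1)\sqrt n\qquad\text{for all }|I|\le\sqrt\delta\,n .
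\end{equation}
This covers $I=\cH$.

Next let $I$ be arbitrary and let $w$ be in its net. There are at most $18^n$ such pairs $(I,w)$. Write $w=w^s+w^f$, where $w^s$ keeps the coordinates with $w_j^2>1/(\sqrt\delta\,n)$. There are at most $\sqrt\delta\,n$ of these, and
\[
w^TEw=(w^s)^TEw^s+(w^f)^TE(w+w^s).
\]
The first term is bounded by \eqref{eq:sparse}. For the second, let $w'=w+w^s$, so $\|w'\|\le2$. If $I=\cL$, then
\[
\sum_{j,k}Q_{jk}(w^f_j)^2{w'_k}^2\le\frac{\delta n}{\sqrt\delta\,n}\|w'\|^2\le4\sqrt\delta .
\]
Apply \eqref{eq:mart} with $v=4\sqrt\delta$ and $t=8\delta^{1/4}\sqrt n$ to all pairs $(I,w)$. Except with probability $2\cdot18^ne^{-4n}$, the second term is at most $8\delta^{1/4}\sqrt n$ in absolute value on the whole net of $\cL$. By (P3), $\|E_{\cL\cL}\|=o_\delta(1)\sqrt n$. This proves \eqref{eq:J}, which we assume from now on.

\hd{Step 3: a log-concave substitute for the posterior.}
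Each query is determined by the earlier answers, so the likelihood of $x=w$ is proportional to $\prod_{e\in Q}e^{-(G_e-\beta w_e)^2/2}$. Let $Q'$ consist of the pairs of $Q$ that lie within $\cH$ or within $\cL$. All pairs between $\cH$ and $\cL$ are revealed. Hence $\mu$ has density proportional to $e^{-U}$ on the cube $[-B,B]^n$, where
\[
U(w)=\frac12\|w\|^2-\frac12w^TJw+\frac{\beta^2}2\sum_{e\in Q'}w_e^2+\frac{\beta^2}2\|w_\cH\|^2\|w_\cL\|^2 .
\]
Choose a smooth convex function $\psi$ with $0\le\psi'\le1$, $\psi\ge0.98n$, and $\psi(t)=t$ for $t\ge0.99n$; a mollification of $\max(t,0.985n)$ will do. Define $\tilde U$ by replacing $\|w_\cL\|^2$ with $\psi(\|w_\cL\|^2)$ in the last term. Let $\tilde\mu$ have density proportional to $e^{-\tilde U}$ on the cube.

We bound the Hessian of $\tilde U$ on the cube. The third term contributes a nonnegative diagonal matrix plus $2\beta^2\operatorname{diag}(w)\,Q'\operatorname{diag}(w)$. The latter has norm $o_\delta(1)$, by \eqref{eq:Q} and $\|Q'\|\le\|Q\|$. The last term contributes
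\begin{itemize}
\item $\beta^2\psi I\succeq24.5\,I$ in the $\cH\cH$ block;
\item a positive semidefinite matrix in the $\cL\cL$ block;
\item $2\beta^2\psi'\,w_\cH w_\cL^T$ in the $\cH\cL$ block, which has norm at most $50B^2\sqrt\delta$.
\end{itemize}
Together with \eqref{eq:J}, this gives for every unit vector $y$
\[
y^T\nabla^2\tilde U(w)\,y\ge25.5\|y_\cH\|^2-10\|y_\cH\|\|y_\cL\|+\|y_\cL\|^2-o_\delta(1).
\]
The matrix $\bigl(\begin{smallmatrix}25.5&-5\\-5&1\end{smallmatrix}\bigr)$ has determinant $1/2$ and trace $26.5$, so its least eigenvalue is at least $1/53$. For small $\delta$ we get $\nabla^2\tilde U\succeq I/100$. Since $\tilde U$ is even, $\tilde\mu$ has mean zero, and (P4) gives $\E_{\tilde\mu}[ww^T]\preceq100I$.

\hd{Step 4: the two measures are close.}
On the cube, $\|w_\cH\|^2\le B^2\delta n$ and $\psi(\|w_\cL\|^2)\le B^2n$. By \eqref{eq:Q} and \eqref{eq:J}, both $U$ and $\tilde U$ differ from $\|w\|^2/2$ by $o_\delta(1)n$, uniformly in $w$. So both $\mu$ and $\tilde\mu$ have density at most $e^{o_\delta(1)n}$ with respect to the prior $\pi_B^{\otimes n}$.

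Let $\mathcal B=\{w:\|w_\cL\|^2<0.99n\}$. If $B^2\delta\le0.001$, then $\|w\|^2<0.991n$ on $\mathcal B$. Under the prior, the mean of $\|w\|^2$ is at least $0.999n$. By Hoeffding's inequality, $\mathcal B$ has prior probability at most $e^{-c_Bn}$, where $c_B>0$ depends only on $B$. For small $\delta$, both $\mu(\mathcal B)$ and $\tilde\mu(\mathcal B)$ are therefore at most $e^{-c_Bn/2}$.

Outside $\mathcal B$ we have $U=\tilde U$, so the two measures agree when conditioned on the complement of $\mathcal B$. Their total variation distance is thus $e^{-\Omega(n)}$, and
\[
\|\Sigma\|\le100+2B^2n\,e^{-\Omega(n)}=O(1).
\]
By Step 1, this proves the lemma. \qed

\end{document}
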